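\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{center_thm}{(Main Result)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\REV}{\mathrm{REV}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Price Halving and Item Withholding:\\ Tight Guarantees for Static Item Prices against the Optimal Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much revenue a seller loses by posting one fixed price per good, the same for all buyers, when the buyers have private combinatorial valuations and arrive in adversarial order. Let $K$ be the total supply. For independent XoS buyers whose values for single goods are pairwise independent, and either regular or identically distributed across buyers, we show that such prices are a $\Theta(\log K)$-approximation to the \emph{optimal Bayesian auction}. For subadditive buyers the factor is $O(\log K\log\log K)$. Previous guarantees for these classes needed entry fees, personalized prices or adaptive prices.

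We also determine the cost of complements. For MPH-$d$ buyers with known valuations, the gap between optimal welfare and item pricing revenue is $\Theta(d+\log K)$. Thus the loss from complements and the loss from asking for revenue add rather than multiply. This bound has a Bayesian counterpart as well. The results rest on a simple procedure: start with high prices, halve them repeatedly, and withhold every good that sold out at a higher price.
\end{abstract}

\section{Introduction}
Most sellers do not run auctions. They attach a price to each good and let customers take what they like while supplies last. The price does not depend on who is asking or on what has been sold. The revenue-optimal auction, in contrast, may use lotteries, bundles and personalized payments, and it hears from all buyers before allocating anything. This paper asks how far apart the two can be.

\medskip\noindent\textbf{Landscape of Item Pricing Results.}
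Balcan, Blum and Mansour~\cite{BBM} obtained a $2^{\tilde O(\sqrt{\log m})}$-approximation for $m$ goods and subadditive buyers, and asked about logarithmic factors. Anshelevich and Sekar~\cite{AS} obtained $O(\log^2K)$ for XoS buyers whose valuations are known to the seller. They left open the gap to the $\Omega(\log K)$ lower bound and the extension to subadditive buyers, and they singled out Bayesian buyers as the main direction for future work.

\medskip\noindent\textbf{Welfare and the Optimal Auction as Benchmarks.}
Both papers compare revenue with welfare. For Bayesian buyers this is impossible: one buyer of one good can have infinite expected value while every price earns at most $1$. We therefore compare with the best Bayesian incentive compatible mechanism. For known valuations the two benchmarks coincide.

\subsection{Summary of Contributions}
There are $m$ goods with average supply $k$, and $K=mk$. All factors in Table~\ref{tab} are achieved by deterministic, static, anonymous prices against every arrival order. None depends on the number of buyers.

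\begin{table}[h]\centering
\begin{tabular}{|l|c|c|}\hline
\textbf{Setting}&\textbf{Previous Results}&\textbf{Our Results}\\\hline
Bayesian, XoS&--&$\Theta(\log K)$\\\hline
Bayesian, subadditive&--&$O(\log K\log\log K)$\\\hline
Bayesian, MPH-$d$ with $h$ components&--&$O(d+\log(hK))$\\\hline
Known valuations, MPH-$d$&--&$\Theta(d+\log K)$\\\hline
Known valuations, XoS&$O(\log^2K)$~\cite{AS}&$\Theta(\log K)$\\\hline
Known valuations, subadditive&$2^{\tilde O(\sqrt{\log K})}$~\cite{BBM}&$O(\log K\log\log K)$\\\hline
\end{tabular}
\caption{Approximation of the optimal revenue by static anonymous item prices. The Bayesian rows use the assumptions of Theorem~\ref{thm:main}.}\label{tab}
\end{table}

\subsubsection*{Item Prices versus the Optimal Auction}
\begin{center_thm}
Suppose that the buyers are independent and XoS, and that each buyer's values for single goods are pairwise independent. If these values are regular, or identically distributed across buyers, then static anonymous item prices earn an $\Omega(1/\log K)$ fraction of the optimal Bayesian revenue. This is tight.
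\end{center_thm}

\noindent\emph{Key Features.} The distributional assumptions concern single goods only. Values for larger bundles may depend on one another in any way. Some assumption of each kind is needed. With correlated goods the gap is unbounded for one buyer~\cite{HN2}. With $N$ irregular, non-identical buyers it is $\Theta(N)$ for one good~\cite{AHNPY}.

\subsubsection*{Complements Cost an Additive Term}
With complements of size $d$, item prices lose a factor $\Theta(d)$ in welfare~\cite{FGL}. A generic conversion of welfare into revenue would then lose $d\log K$. We show that the right answer is $d+\log K$. In particular, complements of logarithmic size cost only a constant factor more than none at all.

\medskip\noindent\emph{What we do not prove.} The subadditive bound exceeds our lower bound by $\log\log K$. Our guarantees for Bayesian buyers, and those for all arrival orders at once, are existence results. We give a polynomial-time algorithm for known MPH-$d$ valuations and polynomially many orders.

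\subsection{Related Work}
For a single additive buyer with independent values, item pricing is a $\Theta(\log m)$-approximation~\cite{HN1,LY}. For many additive buyers, the same factor is obtained by running a separate optimal auction for each good~\cite{BILW}. Personalized posted prices are a constant approximation for unit-demand buyers~\cite{CHMS}. For XoS buyers over independent items, Cai and Zhao~\cite{CZ} obtain a constant factor using personalized prices and entry fees. Their subadditive bound was improved to $O(\log\log m)$ in~\cite{DKL}. Chawla et al.~\cite{CCDHKR} obtain $O(\log^2m)$ against the buy-many benchmark with adaptive, personalized item prices. Eden et al.~\cite{EFFTW} study a single buyer with complements. Without information about the buyers, a uniform static price can lose $2^{\Omega(\sqrt{\log m})}$~\cite{CHK}.

We borrow several ideas. Charging losses to revenue along a geometric sequence of prices is the theme of~\cite{BBM,AS}, and choosing the worst simulated order is from~\cite{AS}. Our potential is the revenue-plus-utility bound behind balanced prices~\cite{FGL,DFKL}. Section~\ref{sec:sub} adapts the equal-marginals argument of D\"utting, Kesselheim and Lucier~\cite{DKL}. Treating very high values separately goes back to~\cite{LY}, and Claim~\ref{clm:nudge} is a form of the price-discounting argument used in~\cite{RW}. What we add is the withholding procedure, the dichotomy for complements, and their combination with a tail bound that needs only pairwise independence.

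\section{Model and Preliminaries}
There is a set $\I$ of $m$ goods, and good $i$ has $k_i\ge1$ copies, so $K=\sum_ik_i$. Buyers have independent types. The type of buyer $j$ determines a monotone valuation $v_j:2^\I\to\mathbb R_{\ge0}$ with $v_j(\emptyset)=0$, and her utility is quasilinear. Logarithms are in base two, and asymptotic statements assume $K\ge4$.

A valuation is \emph{subadditive} if $v(S\cup S')\le v(S)+v(S')$. It is \emph{MPH-$d$}~\cite{MPH} if for every $S$ there are weights $w_e\ge0$, indexed by the nonempty sets $e\subseteq S$ of size at most $d$, such that $v(S')\ge\sum_{e\subseteq S'}w_e$ for all $S'\subseteq S$, with equality for $S'=S$. The class XoS is MPH-$1$. XoS valuations are subadditive and include all submodular ones.

\subsection{Pricing Mechanisms}
In the \emph{sequential mechanism} $(p,T)$, the seller posts prices $p\in\mathbb R^\I_{\ge0}$ and withholds a set $T$ of goods. Equivalently, goods in $T$ have infinite price. Buyers arrive one at a time, and each takes a utility-maximizing bundle of the goods that are neither withheld nor sold out. We write $p(S)=\sum_{i\in S}p_i$.

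An \emph{arrival rule} $\Gamma$ chooses the next buyer and breaks her ties. It may use the prices and everything that has happened so far, but not the types of buyers who have yet to arrive. Let $Rev(p,T,\Gamma)$ be the expected revenue, and define
\[
R=\sup_{p,T}\ \inf_\Gamma\ Rev(p,T,\Gamma).
\]
Let $\REV$ be the supremum of the expected revenue over all feasible, Bayesian incentive compatible, interim individually rational mechanisms. For known valuations, $\REV$ is the optimal welfare $\OPT$.

\subsection{Sufficient Conditions for Revenue}
Fix $\tau>0$ and declare some types \emph{ordinary}, subject to $v_j(\I)\le\tau$ for every ordinary type. The remaining types are \emph{outliers}. They take part in the mechanism like everyone else.

A \emph{plan} gives each buyer $j$ a random bundle $S_j$ that may depend on her type and is empty for outliers. Its \emph{value} is $\sum_j\E\,v_j(S_j)$, and its \emph{load} on good $i$ is $\ell_i=\sum_j\Pr[i\in S_j]$. Let $f(q)$ be the largest value of a plan with $\ell_i\le qk_i$ for all $i$. The maximum exists by weak compactness, since ordinary values are bounded. Put
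\[
W=f(1),\qquad \Lambda=\lceil\log(8K\tau/W)\rceil ,
\]
where we may assume $W>0$. Discarding bundles at random gives $f(q)\ge qW$ for $q\le1$. The bound $v_j(S)\le\tau|S|$ gives $f(q)\le qK\tau$. In particular $\Lambda\ge3$.

\begin{definition}
For prices $p$ and a set $T$ of goods, let
\[
C(p,T)=\sum_{i\in T}k_ip_i,\qquad
U(p,T)=\sum_j\E\Big[\one\{j\text{ is ordinary}\}\max_{S\subseteq\I\setminus T}\big(v_j(S)-p(S)\big)\Big],
\]
and $\Phi(p,T)=C(p,T)+U(p,T)$. The prices $p$ \emph{certify} $G$ if $\Phi(p,T)\ge G$ for all $T$.
\end{definition}

\begin{claim}\label{clm:basic}
Run $(p,T)$ under any rule $\Gamma$. Let $A$ be the set of goods that sell out, and let $Surp$ be the expected total utility of the ordinary buyers. Then
\[
\E\,C(p,A)\le Rev(p,T,\Gamma)\qquad\text{and}\qquad \E\,U(p,T\cup A)\le Surp .
\]
\end{claim}
\begin{proof}
A good $i\in A$ has earned $k_ip_i$, which gives the first inequality. Let $\bar u_j(B)$ be the $j$th term of $U(p,\I\setminus B)$. This is a deterministic, monotone function of $B$. The set $B_j$ available when $j$ arrives is independent of her type, so she contributes $\E\,\bar u_j(B_j)$ to $Surp$. Since $B_j\supseteq\I\setminus(T\cup A)$ in every realization, the second inequality follows.
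\end{proof}

\section{Price Halving with Withholding}
In this section the valuations are arbitrary. The difficulty with limited supply is that changing the prices also changes which goods sell out, so utilities at different price levels cannot be compared directly. We restore the comparison by withholding the goods that sold out at higher prices (Figure~\ref{fig}).

\begin{figure}[h]
\begin{framed}
\noindent\textbf{Input:} prices $p$ and an integer $L\ge1$. Let $p^{(t)}=2^tp$ and $T^{(L)}=\emptyset$.

\smallskip\noindent For $t=L-1$ down to $0$:
\begin{enumerate}\itemsep0pt
\item Choose an arrival rule $\Gamma_t$ for the candidate mechanism $(p^{(t)},T^{(t+1)})$.
\item Simulate the candidate under $\Gamma_t$ on freshly drawn types. Let $A^{(t)}$ be the goods that sell out.
\item Set $T^{(t)}=T^{(t+1)}\cup A^{(t)}$.
\end{enumerate}
\end{framed}
\caption{The halving procedure.}\label{fig}
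\end{figure}

\begin{theorem}\label{thm:halving}
Suppose that $p$ certifies $G$ and that $2^Lp_i\ge\tau$ for every good $i$. However the rules $\Gamma_t$ are chosen,
\[
\sum_{t=0}^{L-1}\E\,Rev\big(p^{(t)},T^{(t+1)},\Gamma_t\big)\ge G/2 .
\]
Consequently, $R\ge G/(2L)$.
\end{theorem}
\begin{proof}
Condition on the history before round $t$. Write $p'=p^{(t)}$, $T=T^{(t+1)}$ and $A=A^{(t)}$, and let $\rho$ be the expected revenue of the round. Every purchased bundle avoids $T$, and doubling the prices lowers its utility by exactly the amount paid for it. Hence $Surp\le U(2p',T)+\rho$. By Claim~\ref{clm:basic},
\[
\E\,\Phi(p',T\cup A)=C(p',T)+\E\,C(p',A)+\E\,U(p',T\cup A)\le C(2p',T)+\rho+U(2p',T)+\rho .
\]
That is, the expectation of $\Phi(p^{(t)},T^{(t)})$ is at most $\Phi(p^{(t+1)},T^{(t+1)})+2\rho$.

At the prices $p^{(L)}$ no ordinary buyer has positive utility, so $\Phi(p^{(L)},\emptyset)=0$. At the other end, $\Phi(p^{(0)},T^{(0)})\ge G$. Summing over $t$ proves the first statement. For the second, let each $\Gamma_t$ be within $\epsilon$ of the worst rule for its candidate. Each term is then at most $R+\epsilon$, and we let $\epsilon\to0$.
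\end{proof}

\section{Revenue from Ordinary Buyers}
\subsection{Buyers with Complements}
\begin{theorem}\label{thm:mph}
If the ordinary valuations are MPH-$d$, then $W\le\max\{16d,\,32\Lambda\}\cdot R$.
\end{theorem}

The proof asks whether a constant fraction of $W$ survives when the supply is divided by $2d$. If it does, complements are easy to protect and we pay only for halving. If it does not, the goods are scarce, and one price vector forces any valuable allocation to pay a substantial amount.

\subsubsection*{Proof of Theorem~\ref{thm:mph}}
Given a plan of value $V$, take the weights $w_{je}$ that support $v_j$ at $S_j$, and define the \emph{share} of good $i$ by
\[
a_i=\sum_j\E\sum_{e\subseteq S_j:\ i\in e}\frac{w_{je}}{|e|}.
\]
Then $\sum_ia_i=V$. A set $e$ that meets $T$ contributes at least $w_{je}/d$ to $a(T)=\sum_{i\in T}a_i$. Each buyer may choose $S_j\setminus T$, so for all $p$ and $T$,
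\begin{equation}\label{eq:share}
U(p,T)\ \ge\ V-d\,a(T)-\sum_i\ell_ip_i .
\end{equation}
Let $q=1/(2d)$.

\paragraph{Case I: $f(q)\ge W/4$.}
Take the shares of a plan attaining $f(q)$, and set
\[
p_i=\frac{d\,a_i}{k_i}+\frac{W}{8K}.
\]
Then $C(p,T)\ge d\,a(T)$, and $\sum_i\ell_ip_i\le q\big(d\,f(q)+W/8\big)\le f(q)/2+W/16$. By~\eqref{eq:share}, the prices certify $f(q)/2-W/16\ge W/16$. Since $2^\Lambda p_i\ge\tau$, Theorem~\ref{thm:halving} gives $R\ge W/(32\Lambda)$.

\paragraph{Case II: $f(q)<W/4$.}
The optimal value of a plan is a finite, concave, nondecreasing function of the vector of load limits. Let $z\ge0$ be a supergradient at the interior point $(qk_i)_i$. Every plan then satisfies
\[
\text{value}\ \le\ f(q)+\sum_iz_i\ell_i-q\,C(z,\I).
\]
Applying this to a plan attaining $W>f(q)$ shows that $z\neq0$. Rescale $z$ to a vector $y$ with $C(y,\I)=W/4$. The inequality shows that
\begin{equation}\label{eq:scarce}
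\text{every plan of value at least }W/4\text{ has }\ \sum_iy_i\ell_i\ge \frac{qW}{4}=\frac{W}{8d}.
\end{equation}

Now take the shares of a plan attaining $W$. Post the prices $p_i=a_i/(4k_i)+y_i$ and withhold nothing. Then $C(p,\I)=W/2$ and $a(A)\le4C(p,A)$ for every $A$. By~\eqref{eq:share},
\[
U(p,A)\ge W/2-4d\,C(p,A).
\]
Suppose that some arrival rule gives expected revenue $\rho<W/(16d)$. By Claim~\ref{clm:basic}, $Surp\ge W/2-4d\rho>W/4$. The purchases of the ordinary buyers therefore form a plan of value more than $W/4$. Since $p\ge y$, \eqref{eq:scarce} shows that they pay at least $W/(8d)$ in expectation, a contradiction. Hence $R\ge W/(16d)$.\qed

\subsection{Subadditive Buyers}\label{sec:sub}
\begin{theorem}\label{thm:sub}
If the ordinary valuations are subadditive, then $W\le32\Lambda\lceil\log\Lambda\rceil\cdot R$.
\end{theorem}
\begin{proof}
The certificate is that of~\cite{DKL}, adapted to several copies and bounded values. Let $s=\lceil\log\Lambda\rceil$ and $q_t=2^{-2^t}$. We have $f(q_0)\ge W/2$ and $f(q_s)\le2^{-\Lambda}K\tau\le W/8$. So some $q\in\{q_0,\dots,q_{s-1}\}$ satisfies
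\[
f(q)-f(q^2)\ge G:=W/(4s).
\]
Fix a plan attaining $f(q)$, and let $\varphi(T)=\sum_j\E\,v_j(S_j\setminus T)$. Let $T$ be random, independent of the types and the plan, with $\Pr[i\in T]\le q$ for all $i$. The bundles $S_j\cap T$ form a plan with loads at most $q^2k_i$. By subadditivity, $\E\,\varphi(T)\ge f(q)-f(q^2)\ge G$.

Minimizing $\E\,\varphi(T)$ over such distributions of $T$ is a finite linear program. Its dual gives $y\ge0$ with
\[
\varphi(T)+y(T)-q\,y(\I)\ge G\qquad\text{for all }T .
\]
Set $p_i=y_i/k_i+G/(2K)$. Then $C(p,T)\ge y(T)$ and $U(p,T)\ge\varphi(T)-q\,y(\I)-G/2$, so $p$ certifies $G/2$. Moreover $2^{2\Lambda}p_i\ge2^\Lambda s\cdot W/(8sK)\ge\tau$. Theorem~\ref{thm:halving} with $L=2\Lambda$ gives $R\ge G/(8\Lambda)$.
\end{proof}

\subsection{Implications for Known Valuations}
\begin{corollary}\label{cor:full}
For known valuations, $\OPT=O(d+\log K)\cdot R$ if they are MPH-$d$, and $\OPT=O(\log K\log\log K)\cdot R$ if they are subadditive.

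In the MPH-$d$ case, suppose that we have demand oracles, oracles for the supporting weights, and a polynomial-size set $\Pi$ of orders. Then prices achieving the bound for every order in $\Pi$ can be computed in polynomial time, with ties resolved as by the demand oracles.
\end{corollary}
\begin{proof}
Let $\tau=\max_jv_j(\I)$ and let everyone be ordinary. Then $\tau\le\OPT\le W$, so $\Lambda\le\lceil\log 8K\rceil$. Apply Theorems~\ref{thm:mph} and~\ref{thm:sub}.

Here $f(q)$ is a configuration linear program. It and its dual can be solved with demand queries~\cite{BN}, and the dual item prices serve as $z$. The prices of Case II are therefore computable. In Case I, let $\Gamma_t$ be the order in $\Pi$ with the least revenue, and return the candidate for which this revenue is largest.
\end{proof}

\section{Approximating the Optimal Auction}
We now account for the outliers. The following description of a type covers substitutes and complements at once.

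\begin{definition}
Buyer $j$ has \emph{$h$ components of size $d$} if there is a fixed family $\mathcal E_j$ of at most $h$ nonempty sets, each of size at most $d$, and her type specifies numbers $\xi_{je}\ge0$ for $e\in\mathcal E_j$ such that
\begin{equation}\label{eq:comp}
\max_{e\in\mathcal E_j:\,e\subseteq S}\xi_{je}\ \le\ v_j(S)\ \le\sum_{e\in\mathcal E_j:\,e\subseteq S}\xi_{je}\qquad\text{for all }S.
\end{equation}
An empty maximum is zero.
\end{definition}

Every subadditive buyer has $m$ components of size one, namely $\xi_{ji}=v_j(\{i\})$. In the hypergraph model of~\cite{EFFTW}, the components are the hyperedge values. A distribution with c.d.f.\ $F$ is \emph{regular} if $q\mapsto qF^{-1}(1-q)$ is concave on $(0,1)$, where $F^{-1}(u)=\inf\{x:F(x)\ge u\}$. Point masses are regular.

\begin{theorem}\label{thm:main}
Let the buyers be independent.
\begin{enumerate}
\item Suppose that the valuations are subadditive and that, for each $j$, the values $(v_j(\{i\}))_{i\in\I}$ are pairwise independent. Suppose also that either (a) all these values are regular, or (b) for each good $i$, the distribution of $v_j(\{i\})$ does not depend on $j$. Then
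\[
\REV=O(\log K\log\log K)\cdot R .
\]
If the valuations are XoS, then $\REV=O(\log K)\cdot R$.
\item Suppose that each buyer is MPH-$d$ and has $h$ pairwise independent, regular components of size $d$. Then
\[
\REV=O\big(d+\log(hK)\big)\cdot R .
\]
\end{enumerate}
\end{theorem}

\subsubsection*{Proof of Theorem~\ref{thm:main}}
In part 1 we use the singleton components, with $d=1$ and $h=m$. We may assume $R<\infty$. The proof has three steps.
\begin{enumerate}\itemsep0pt
\item Because $R$ is the best pricing revenue, components far above $R$ must be rare. We choose a threshold polynomially larger than $R$, and call a type an outlier if some component exceeds it.
\item An outlier rarely has a second large component. She is therefore nearly single-minded, and no mechanism extracts much more from her than a posted price does.
\item Ordinary types pay at most $W$, and our choice of threshold makes $\Lambda$ logarithmic.
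\end{enumerate}

\subsubsection*{General Claims}
\begin{claim}\label{clm:rare}
For every $x>0$, we have $x\cdot\Pr[\xi_{je}>x\text{ for some }j,e]\le dR$.
\end{claim}
\begin{proof}
Price every good at $x/d$, and suppose that $\xi_{je}>x$. Either something is sold before $j$ arrives, or $e$ is available to her and gives her positive utility. In both cases the revenue is at least $x/d$.
\end{proof}

If $R=0$, the claim shows that all valuations vanish almost surely, and we are done. Otherwise let
\[
\theta=4dh^2R,\qquad q_{je}=\Pr[\xi_{je}>\theta],\qquad r_{je}=\sup_{x\ge\theta}\,x\Pr[\xi_{je}>x].
\]
A type is ordinary if all its components are at most $\theta$. By~\eqref{eq:comp}, we can take $\tau=h\theta$.

Fix a Bayesian incentive compatible, interim individually rational mechanism. Let $P_j$ be the interim payment of buyer $j$, as a function of her type. The \emph{top} component of an outlier is her largest one, with ties broken in a fixed way. Let $X_j$ be the sum of her other components.

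\begin{claim}\label{clm:nudge}
$\E[P_j\,\one\{\text{outlier}\}]\le2\sum_er_{je}+2\,\E[X_j\,\one\{\text{outlier}\}]$.
\end{claim}
\begin{proof}
Drop the index $j$, and fix a component $e$ that is the top component of some outlier. For a report $t'$, let $\pi(t')$ be the interim probability of receiving a bundle that contains $e$. For $z\ge0$ define
\[
u(z)=\max\Big\{0,\ \sup_{t'}\big(z\,\pi(t')-P(t')\big)\Big\}.
\]
Consider an outlier $t$ with top component $e$, and write $\xi=\xi_e$. By incentive compatibility, individual rationality and the left side of~\eqref{eq:comp}, her interim utility is at least $u(\xi)$. By the right side, it is at most $\xi\pi(t)+X-P(t)$. In particular $u$ is finite. Also $u(2\xi)\ge2\xi\pi(t)-P(t)$. Combining these inequalities,
\[
P(t)\le u(2\xi)-2u(\xi)+2X .
\]
The function $u$ is convex and nonnegative, with slopes in $[0,1]$. Thus $u(z)=u(0)+\int(z-x)^+\,d\mu(x)$ for a measure $\mu$ on $[0,\infty)$ of mass at most one. Since $(2\xi-x)^+-2(\xi-x)^+\le x\one\{2\xi>x\}$,
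\[
u(2\xi)-2u(\xi)\le\int x\,\one\{2\xi>x\}\,d\mu(x).
\]
The right side is nonnegative. Its expectation over the event $\{\xi_e>\theta\}$ is at most
\[
\sup_{x\ge0}\ x\Pr\big[\xi_e>\max\{x/2,\theta\}\big]\le2r_e .
\]
Summing over $e$ completes the proof.
\end{proof}

\subsubsection*{Specific Lemmas Using Pairwise Independence}
\begin{lemma}\label{lem:second}
$\E[X_j\,\one\{\text{outlier}\}]\le\sum_er_{je}$.
\end{lemma}
\begin{proof}
Again drop $j$. The left side is at most $\sum_e\sum_{e'\ne e}\E\big[\xi_{e'}\one\{\xi_e>\theta,\ \xi_e\ge\xi_{e'}\}\big]$. Fix $e\ne e'$ and condition on $\xi_{e'}=z$, which does not change the distribution of $\xi_e$. If $z\le\theta$, the term is $zq_e\le r_ez/\theta$. If $z>\theta$, it is $z\Pr[\xi_e\ge z]\le r_e$. So the term for $(e,e')$ is at most $r_e\,\E[\min\{\xi_{e'},\theta\}]/\theta$.

By Claim~\ref{clm:rare}, $\Pr[\xi_{e'}>x]\le\min\{1,dR/x\}\le\sqrt{dR/x}$. Therefore
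\[
\frac{\E[\min\{\xi_{e'},\theta\}]}{\theta}\le\frac1\theta\int_0^\theta\sqrt{dR/x}\,dx=2\sqrt{dR/\theta}=\frac1h .
\]
There are at most $h$ choices of $e'$.
\end{proof}

\begin{lemma}\label{lem:anon}
$\sum_{j,e}r_{je}\le2dR$.
\end{lemma}
\begin{proof}
Let $Z$ count the pairs $(j,e)$ with $\xi_{je}>\theta$, and let $Q=\E Z=\sum_{j,e}q_{je}$. These events are pairwise independent, so $\E Z^2\le Q+Q^2$ and hence $\Pr[Z>0]\ge Q/(1+Q)$. By Claim~\ref{clm:rare}, $\Pr[Z>0]\le dR/\theta\le1/4$. It follows that
\[
Q\le\tfrac13\qquad\text{and}\qquad\theta Q\le\tfrac43\,dR .
\]

\emph{Regular components.} Proposition~\ref{prop:reg} in Appendix~\ref{app:reg} gives $r_{je}\le\theta q_{je}/(1-q_{je})\le\frac32\theta q_{je}$. The sum is at most $\frac32\theta Q\le2dR$.

\emph{Case (b).} Post any prices $p_i\ge\theta$. Let $\mathcal A_{ji}$ be the event that $(j,i)$ is the only buyer--good pair whose value exceeds the price of the good. These events are disjoint. By pairwise independence,
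\[
\Pr[\mathcal A_{ji}]\ge(1-Q)\Pr[\xi_{ji}>p_i].
\]
On $\mathcal A_{ji}$, buyer $j$ gets positive utility from $\{i\}$ and, by subadditivity, nonpositive utility from every bundle without $i$. So she buys $i$ unless it is already sold out. Either way the revenue is at least $p_i$. Hence
\[
R\ge\tfrac23\sum_i\sum_jp_i\Pr[\xi_{ji}>p_i].
\]
The distribution of $\xi_{ji}$ does not depend on $j$. Taking the supremum over each $p_i$ gives $\sum_{j,i}r_{ji}\le\frac32R$.
\end{proof}

\subsubsection*{Wrapping up the Proof}
By Claim~\ref{clm:nudge} and Lemmas~\ref{lem:second} and~\ref{lem:anon}, the outliers pay at most $4\sum_{j,e}r_{je}\le8dR$ in expectation. The bundles that the mechanism gives to ordinary types form a plan with loads at most $k_i$. By individual rationality, these types pay at most $W$. Thus
\[
\REV\le W+8dR .
\]
If $W\le R$, we are done. Otherwise $\tau=4dh^3R$ gives $\Lambda\le\lceil\log(32dh^3K)\rceil$. For MPH-$d$ buyers, including XoS buyers, Theorem~\ref{thm:mph} now yields
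\[
\REV\le\big(24d+32\lceil\log(32dh^3K)\rceil\big)\,R .
\]
For subadditive buyers, $d=1$ and $h=m\le K$, and Theorem~\ref{thm:sub} yields the stated bound.\qed

\subsection{Tightness}
The following standard examples show that each term is needed. They are verified in Appendix~\ref{app:lower}.

\begin{proposition}\label{prop:lower}
Let $H_n=\sum_{t\le n}1/t$. There are deterministic instances satisfying the assumptions of Theorem~\ref{thm:main} in which $\REV/R$ is at least
\begin{enumerate}\itemsep0pt
\item $H_m$, with one submodular buyer;
\item $H_k$, with one good in $k$ copies;
\item $d/2$, with two MPH-$d$ buyers and $d$ goods.
\end{enumerate}
\end{proposition}

Since $\log K=\log m+\log k$, our bounds for XoS buyers and for known MPH-$d$ valuations are optimal up to a constant factor. So is the Bayesian MPH-$d$ bound when $h$ is polynomial in $K$.

\section{Conclusion and Open Questions}
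Item pricing can lose a logarithmic factor with a single, known, submodular buyer. We have shown that the worst-case loss remains logarithmic with many XoS buyers, private values, limited supply, adversarial arrivals and anonymous prices, under the assumptions of Theorem~\ref{thm:main}. Complements add their size to this loss.

Two gaps remain in this paper. The first is the factor $\log\log K$ for subadditive buyers. It enters only through the certificate in Section~\ref{sec:sub}, so a better certificate would improve the revenue bound directly. The second is computational. The halving procedure needs a nearly worst arrival rule in each round, and we do not know how to match its guarantee efficiently when all orders are possible.

\appendix
\section{A Property of Regular Distributions}\label{app:reg}
\begin{proposition}\label{prop:reg}
Let $\xi\ge0$ be regular, and let $q=\Pr[\xi>\theta]<1$. Then $x\Pr[\xi>x]\le\theta q/(1-q)$ for every $x\ge\theta$.
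\end{proposition}
\begin{proof}
We may assume $\Pr[\xi>x]>0$. Let $g(s)=sF^{-1}(1-s)$. Then $g(q)\le\theta q$. For $0<s<\Pr[\xi>x]$ we have $s<q$ and $g(s)\ge xs$. Since $g$ is concave and nonnegative on $(0,1)$,
\[
g(q)\ge\frac{1-q}{1-s}\,g(s)\ge(1-q)\,xs .
\]
Let $s$ increase to $\Pr[\xi>x]$.
\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}
Deterministic components are independent and regular, and $\REV=\OPT$ in each example.
\begin{enumerate}
\item Let $v(S)=H_{|S|}$. If the buyer takes $s$ goods, each costs at most its marginal value $1/s$. So $R\le1$, while $\OPT=H_m$.
\item Let buyer $j\in\{1,\dots,k\}$ value the good at $1/j$. At a price $p>0$, at most $1/p$ buyers purchase it. So $R\le1$, while $\OPT=H_k$.
\item There are $d$ goods with one copy each. The first buyer values every nonempty bundle at $2$, and her components are the singletons. The second values the full set at $d$ and every other bundle at $0$, and her only component is the full set. If some offered good costs less than $2$, the first buyer takes a good and the second pays nothing. Otherwise the full set is unavailable or costs at least $2d$, and again the second buyer pays nothing. So $R\le2$, while $\OPT\ge d$.\qed
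\end{enumerate}
\end{document}
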